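\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\surf}{\mathbf{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sph}{Sph}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\PML}{PML}
\DeclareMathOperator{\BT}{BT}
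\DeclareMathOperator{\im}{Im}
\newenvironment{numbers}{\begin{enumerate}[label=\arabic*$^\circ$.]}{\end{enumerate}}

\begin{document}
\title[The Thurston boundary of stability spaces]{Masses, intersection numbers and the Thurston boundary of stability spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Thurston compactification of stability spaces, proposed by Bapat--Deopurkar--Licata, for Calabi--Yau categories modelled on decorated surfaces. In rank at least three, the hom functionals are not dense in the boundary, and the compactification is not a manifold with the stability space as its interior. For the 2-Calabi--Yau categories of type $A_n$, we classify all points of the compactification and prove that the mass map is an embedding.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Thurston compactifications of stability spaces}
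Lengths of simple closed curves embed Teichm\"uller space in an infinite projective space. By Thurston's theorem \cite{FLP}, the closure of the image is a closed ball, the image is its interior, and the intersection functions of curves are dense in its boundary.

Bapat--Deopurkar--Licata \cite{BDL1} proposed a categorical version, with spherical objects in place of curves and masses in place of lengths. Let $\D$ be a Calabi--Yau category whose Grothendieck group has rank $n$. Let $\Stab^\circ\D$ be its principal component of stability conditions, and $\Sph$ its set of reachable spherical objects up to shift. The \emph{mass map} is
\[
 \Stab^\circ\D/\CC\longrightarrow \PP=(\RR_{\ge0}^{\Sph}\setminus0)/\RR_{>0},
 \qquad \sigma\longmapsto[m_\sigma].
\]
Its source is a manifold of real dimension $2n-2$. Write $M$ for the image, $\Mb$ for its closure, and $\partial M=\Mb\setminus M$. Each $X\in\Sph$ has a \emph{hom functional} $h_X$, given by $h_X(X)=0$ and
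\[
 h_X(Y)=\dim\Hom^\ZZ(X,Y):=\sum_{k}\dim\Hom(X,Y[k])\qquad(Y\ne X).
\]
The problem raised by \cite{BDL1} is whether Thurston's picture carries over. It has three parts.
\begin{enumerate}[label=(Q\arabic*)]
\item Is the mass map a homeomorphism onto $M$?
\item Are the hom functionals dense in $\partial M$?
\item Is $\Mb$ a manifold of dimension $2n-2$ with boundary $\partial M$?
\end{enumerate}
The earlier results that we know of are the following.
\begin{itemize}
\item For 2-Calabi--Yau categories of connected quivers, \cite{BDL1} shows that the mass map is injective, that $\Mb$ is compact, and that $\Mb$ contains the hom functionals. It works out the compactification in the rank two types $A_2$ and $\widehat A_1$.
\item Bapat--Becker--Licata \cite{BBL} treat a $q$-deformation in type $A_2$. Kikuta--Koseki--Ouchi \cite{KKO} treat curves, and Deopurkar \cite{De} treats generic analytic K3 surfaces.
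\item In type $A_n$, Bapat--Deopurkar--Licata \cite{BDL3} build a piecewise linear sphere from the Harder--Narasimhan filtrations of spherical objects.
\item Broomhead--Pauksztello--Ploog--Woolf \cite{BPPW} partially compactify stability spaces by allowing massless objects.
\end{itemize}
To our knowledge, the three questions have remained open for the categories below whenever $n\geq3$.

\subsection{Topological models}
We consider two families of categories.
\begin{enumerate}[label=(\Roman*)]
\item The 3-Calabi--Yau category $\D_{fd}(\Gamma_{\mathbf T})$ of a triangulated unpunctured marked surface of genus $g$.
\item The 2-Calabi--Yau category of type $A_n$. Here we put $g=0$.
\end{enumerate}
In both, dimensions of Homs are intersection numbers on a decorated surface. This is due to Qiu--Zhou \cite{QZ} for (I) and to Khovanov--Seidel \cite{KS} for (II). There are two such formulae, and each has a role here (Table~\ref{table}). The formula for two closed arcs turns hom functionals into measured laminations. The formula for an open and a closed arc turns masses into weighted sums of open arcs, whose limits can be computed term by term.

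\begin{table}[ht]
\caption{The dictionary}\label{table}
\begin{tabular}{|c|c|}\hline
Decorated surface&Category\\\hline
closed arc&spherical object\\
intersection with a closed arc&hom functional\\
intersection with an open arc&multiplicity of a simple object\\
weighted sum of open arcs&mass\\\hline
\end{tabular}
\end{table}

Our first result answers (Q2) and (Q3) negatively (Theorem~\ref{thm:A}).

\begin{thmA}
Let $\D$ be of type \textup{(I)} or \textup{(II)}, of rank $n\ge2$.
\begin{numbers}
\item The closure $\Sigma$ of the hom functionals is a sphere of dimension $2n-3+2g$, contained in $\partial M$.
\item If $n\ge3$, then $\Sigma\ne\partial M$, and $\partial M$ is not a manifold of dimension $2n-3$.
\item If $g\geq1$, then $\Mb$ has larger topological dimension than $\Stab^\circ\D/\CC$.
\end{numbers}
\end{thmA}

Our second result answers (Q1) positively in type $A_n$ and identifies the extra boundary points (Theorem~\ref{thm:B} and Proposition~\ref{prop:wall}). A \emph{mixed structure} is a marked configuration of $n+1$ points in the plane, some of which have collided, together with a measured lamination inside the collapsed discs.

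\begin{thmB}
Let $\D$ be of type \textup{(II)}, with $n\geq2$.
\begin{numbers}
\item The points of $\Mb$ correspond bijectively to the non-zero reduced mixed structures up to scale.
\item The mass map is a homeomorphism onto an open subset of $\Mb$.
\item If $n\ge3$, some points of $\partial M$ have a neighbourhood in $\Mb$ homeomorphic to $\RR^{2n-2}$.
\end{numbers}
\end{thmB}

Mixed structures were introduced by Duchin--Leininger--Rafi \cite{DLR} to compactify spaces of flat metrics. We borrow from them, and from Bonahon \cite{Bo}, the idea of expressing length as an intersection number and reading off laminations from vanishing self-intersection.

We do not determine the homeomorphism type of $\Mb$. In type (II) it may still be a ball with boundary $\Sigma$, whose interior is larger than $M$. We also do not address (Q1) for type (I).

\subsection{Context}
Section~\ref{sec:2} collects the known results that we use and two lemmas on laminations. Section~\ref{sec:3} expands masses in type $A_n$ as sums of intersection numbers. The main theorems are proved in Section~\ref{sec:4}, apart from the local statement in Theorem~B, which is in Appendix~\ref{app}.

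\section{Preliminaries}\label{sec:2}

\subsection{Stability conditions and masses}
Our categories are $\CC$-linear. Each has a canonical heart $\h$ of finite length with spherical simples $S_1,\dots,S_n$, and $\Stab^\circ\D$ is the component containing the stability conditions with heart $\h$. If $\sigma$ has central charge $Z$ and $X$ has Harder--Narasimhan factors $A_k$, then $m_\sigma(X)=\sum_k|Z(A_k)|$.

For $\sigma,\tau\in\Stab^\circ\D$, the ratio $m_\sigma/m_\tau$ is bounded above and below by positive constants \cite[Proposition~8.1]{B1}. Mass is subadditive on triangles \cite{Ik}, so $m_\sigma(X)\le C_X\sum_jm_\sigma(S_j)$ with $C_X$ independent of $\sigma$. The normalisation $\sum_jf(S_j)=1$ therefore identifies $\Mb$ with a compact metrisable subset of $\RR^{\Sph}$, under pointwise convergence.

\subsection{Arcs and laminations on decorated surfaces}
Let $\surf$ be a compact connected oriented surface of genus $g$ with $b\geq1$ boundary components. Let $\Delta$ be a finite set of interior points, called decorations. Isotopies fix $\Delta$ and may slide points along $\partial\surf$. We use the following objects, up to isotopy.
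\begin{itemize}
\item A \emph{curve} is a simple closed curve in $\surf\setminus\Delta$ that is neither contractible nor peripheral.
\item An \emph{open arc} is an essential simple arc in $\surf\setminus\Delta$ with ends on $\partial\surf$.
\item A \emph{closed arc} is a simple arc joining two distinct decorations and avoiding the others.
\end{itemize}
Put $\xi=3g-3+b+|\Delta|$ and assume $\xi\ge1$. Let $\ML$ be the space of measured laminations compactly supported in the interior of $\surf\setminus\Delta$, and let $i$ be the geometric intersection number. We use three standard facts \cite{FLP,PH,Bo}. The statements about open arcs follow from those about curves by doubling $\surf$.
\begin{enumerate}[label=(L\arabic*)]
\item The projectivisation $\PML$ is a sphere of dimension $2\xi-1$, and weighted curves are dense in $\ML$. A lamination is determined by its intersection numbers with curves, and these define the topology of $\ML$. The form $i$ is continuous and $i(\mu,\mu)=0$. Laminations with pairwise zero intersection have a sum in $\ML$.
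\item For an open arc $\alpha$, the function $i(\alpha,-)$ is continuous on $\ML$. A lamination with zero intersection with some disjoint open arcs is supported in their complement.
\item Let $T=\prod_jT_{c_j}^{k_j}$ be a product of Dehn twists along disjoint curves, with all $k_j$ of one sign. For a curve or open arc $x$ and a curve $y$,
\[
 \Big|\,i(Tx,y)-\sum_j|k_j|\,i(x,c_j)\,i(c_j,y)\Big|\le i(x,y).
\]
\end{enumerate}

For a closed arc $a$, let $c_a$ be the boundary of a regular neighbourhood. We regard $a$ as the point $\frac12c_a$ of $\ML$. Then $i(\alpha,a)$ is the usual intersection number with an open arc $\alpha$. For closed arcs $a\ne a'$, the number $i(a,a')$ counts interior crossings with weight $1$ and common endpoints with weight $\frac12$. This is the number $\Int(a,a')$ of \cite{KS,QZ}.

\subsection{The categories and their models}
In type (I), $\surf$ is the marked surface, $\gamma_1,\dots,\gamma_n$ are the arcs of $\mathbf T$, and each triangle carries one decoration. In type (II), $\surf$ is a disc with $n+1$ decorations in a row, and $\gamma_1,\dots,\gamma_n$ are disjoint open arcs separating consecutive decorations.

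In both cases the $\gamma_j$ cut $\surf$ into once-decorated discs. The dual closed arcs $s_1,\dots,s_n$ form a spine of $\surf$. Hence $|\Delta|-n=2-2g-b$, that is,
\begin{equation}\label{eq:xi}
 \xi=n-1+g.
\end{equation}
Moreover, every non-zero $\mu\in\ML$ meets some $\gamma_j$ and some $s_j$. From now on $n\geq2$.

Let $\BT$ be the group generated by the half twists along closed arcs. It contains every $T_{c_a}$. The next theorem is from \cite{Q,QZ} in type (I), where $2^\circ$ and $3^\circ$ are the two formulae of \cite{QZ}. In type (II) it is from \cite{KS,T}, and there every spherical object is reachable \cite{IUU,BDL2,HW}.

\begin{theorem}\label{thm:model}
There is a bijection $a\mapsto X_a$ from closed arcs to $\Sph$ with the following properties.
\begin{numbers}
\item $X_{s_j}=S_j$.
\item $\dim\Hom^\ZZ(X_a,X_{a'})=2\Int(a,a')$.
\item The total multiplicity of $S_j$ in the cohomology of $X_a$ with respect to $\h$ is $i(\gamma_j,a)$.
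\item For each $\beta\in\BT$, some product of spherical twists and their inverses sends every $X_a$ to $X_{\beta(a)}$. It preserves $\Stab^\circ\D$.
\end{numbers}
\end{theorem}

We identify $\Sph$ with the set of closed arcs. By $2^\circ$,
\begin{equation}\label{eq:hom}
 h_{X_a}=2\,i(a,-).
\end{equation}
Take the stability condition with heart $\h$ and $Z(S_j)=t_j\sqrt{-1}$, where $t_j>0$. Every object of $\h$ is semistable. So by $3^\circ$ and $4^\circ$,
\begin{equation}\label{eq:aligned}
 \sum_j t_j\,i(\beta\gamma_j,-)\quad\text{is a mass function, for every }\beta\in\BT .
\end{equation}

\subsection{Topological preparation}
An \emph{intersection function} is a finite sum $\sum_\alpha w_\alpha\, i(\alpha,-)+i(\lambda,-)$, where the $\alpha$ are open arcs, $w_\alpha\geq0$ and $\lambda\in\ML$.

\begin{lemma}\label{lem:dense}
Multiples of closed arcs are dense in $\ML$. Hence an equality or inequality between intersection functions that holds on closed arcs holds on $\ML$.
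\end{lemma}
\begin{proof}
Given a curve $c$, choose $j$ with $i(c,s_j)>0$. By (L3), $\frac1kT_c^k(s_j)$ converges to $i(c,s_j)\,c$. Now use the density of weighted curves. The second claim follows because intersection functions are continuous and homogeneous.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $\surf$ be a disc. Let $\alpha_k$ be open arcs, and let $w_k\ge0$ converge to $w$. Suppose that $w_k\,i(\alpha_k,a)$ is bounded for each closed arc $a$. Then the following hold along a subsequence.
\begin{numbers}
\item If $w>0$, then $\alpha_k$ is constant.
\item If $w=0$, then $w_k\,i(\alpha_k,-)\to i(\lambda,-)$ on closed arcs, for some $\lambda\in\ML$.
\end{numbers}
In case $2^\circ$, if $\alpha$ is an open arc with $i(\alpha_k,\alpha)\le1$ for all $k$, then $i(\alpha,\lambda)=0$. If $\lambda'$ arises in the same way from arcs $\alpha'_k$ with $i(\alpha_k,\alpha_k')\le1$, then $i(\lambda,\lambda')=0$.
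\end{lemma}
\begin{proof}
Give $\surf\setminus\Delta$ a hyperbolic metric with cusps at $\Delta$ and geodesic boundary. Represent $\alpha_k$ by a geodesic perpendicular to $\partial\surf$. Its double is a simple closed geodesic in the doubled surface. Let $\nu_k$ be this geodesic with weight $w_k$, and let $|\nu_k|$ be its weighted length.

A simple closed geodesic other than $\partial\surf$ meets the standard collar of $\partial\surf$ only in segments that cross the collar. Ours crosses twice, perpendicularly. So the weighted length of $\nu_k$ inside the collar is $O(w_k)$.

Suppose $|\nu_k|\to\infty$ along a subsequence. Then $\nu_k/|\nu_k|$ accumulates at a non-zero symmetric lamination that misses the collar. This is the double of a non-zero element of $\ML$. By the boundedness hypothesis, that element meets no closed arc, which is impossible. Thus $|\nu_k|$ is bounded.

If $w>0$, we get $1^\circ$, since only finitely many closed geodesics have bounded length. If $w=0$, a subsequence of $\nu_k$ converges. The limit misses the collar, so it is the double of some $\lambda\in\ML$. This gives $2^\circ$. The last two claims follow from the continuity of $i$ on the doubled surface, since the relevant intersection numbers are at most $2w_k$ and $2w_kw_k'$.
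\end{proof}

\section{Intersection numbers and masses}\label{sec:3}
In this section $\D$ is of type (II), so $\surf$ is a disc with $n+1$ decorations.

\subsection{Configurations}
Let $\overline\CC$ be the plane together with its circle at infinity.

\begin{definition}
A \emph{configuration} consists of the following data.
\begin{itemize}
\item Disjoint closed discs $D_1,\dots,D_r$ in the interior of $\surf$, called \emph{clusters}. Their interiors cover $\Delta$, and each contains a decoration.
\item A map $z\colon\surf\to\overline\CC$ that collapses each $D_j$ to a point $p_j$ and induces an orientation-preserving homeomorphism from the quotient disc to $\overline\CC$.
\end{itemize}
We identify two configurations if their clusters are isotopic and the induced homeomorphisms are isotopic relative to the $r$ points, up to an orientation-preserving isometry of $\CC$. A configuration is \emph{regular} if $r=n+1$. In that case we represent it by a homeomorphism $\surf\to\overline\CC$.
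\end{definition}

Regular configurations are topologised by moving the points $z(v)$, $v\in\Delta$, within small discs. Write $L_{\theta,t}$ for the line $\im(e^{-\sqrt{-1}\theta}x)=t$, and define
\[
 \ell_z=\frac12\int_0^\pi\!\!\int_\RR i\big(z^{-1}L_{\theta,t},-\big)\,dt\,d\theta .
\]
Lines through a point $p_j$ have measure zero, and lines that do not separate the $p_j$ contribute nothing.

Each remaining line induces a partition $\rho$ of $\Delta$ into two non-empty sets. The lines inducing a given $\rho$ form an open connected set, since they are the zero sets of a convex cone of affine functions. So they determine a single open arc $\alpha_\rho(z)$. Let $w_\rho(z)$ be half their measure, with $w_\rho(z)=0$ if there are none. Then
\begin{equation}\label{eq:sum}
 \ell_z=\sum_\rho w_\rho(z)\,i(\alpha_\rho(z),-),
\end{equation}
so $\ell_z$ is an intersection function. The following properties are immediate.
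\begin{enumerate}[label=(P\arabic*)]
\item $w_\rho(z)$ is a continuous function of $(z(v))_{v\in\Delta}\in\CC^\Delta$.
\item $i(\alpha_\rho(z),\alpha_{\rho'}(z))\le1$.
\item The sum of the $w_\rho(z)$ over the $\rho$ separating $u$ from $v$ is $|z(u)-z(v)|$.
\end{enumerate}
Lines in one generic direction give $r-1$ disjoint arcs among the $\alpha_\rho(z)$. They cut $\surf$ into discs containing one cluster each. We call them a \emph{parallel system} for $z$.

\subsection{A formula for masses}
The following description is due to Thomas \cite{T}; see also \cite{B2}. Connectedness is proved in \cite{IUU}.

\begin{theorem}\label{thm:thomas}
The space $\Stab\D$ is connected, and $\Stab\D/\CC$ is homeomorphic to the space of regular configurations up to scale. A stability condition $\sigma$ corresponds to a configuration $z$ with the following property. Let $\theta$ be such that the heights $\im(e^{-\sqrt{-1}\theta}z(v))$ are distinct, and let $\h_\theta$ be the heart of $\sigma$ with phases in $(\theta/\pi,\theta/\pi+1]$. Then:
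\begin{itemize}
\item up to shift, $\h_\theta$ is the image of $\h$ under a braid that takes $\gamma_1,\dots,\gamma_n$ to the parallel system in direction $\theta$;
\item on the $j$th simple of $\h_\theta$, the value of $\im(e^{-\sqrt{-1}\theta}Z)$ is the gap between the two heights adjacent to the $j$th line.
\end{itemize}
\end{theorem}

\begin{proposition}\label{prop:crofton}
If $\sigma$ corresponds to $z$, then $m_\sigma(X_a)=\ell_z(a)$ for every closed arc $a$.
\end{proposition}
\begin{proof}
Let $A_k$ be the Harder--Narasimhan factors of $X_a$, and take $\theta$ as in Theorem~\ref{thm:thomas}. The cohomology objects of $X_a$ with respect to $\h_\theta$ are filtered by shifts of the $A_k$. We evaluate $\im(e^{-\sqrt{-1}\theta}Z)$ on their direct sum in two ways, using the $A_k$ and using composition factors. By Theorem~\ref{thm:model},
\[
 \sum_k\big|\im\big(e^{-\sqrt{-1}\theta}Z(A_k)\big)\big|=\int_\RR i\big(z^{-1}L_{\theta,t},a\big)\,dt .
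\]
Now integrate over $\theta\in[0,\pi)$, using $\int_0^\pi|\im(e^{-\sqrt{-1}\theta}x)|\,d\theta=2|x|$.
\end{proof}

This is a form of Crofton's formula. Pull $z(a)$ tight, remembering on which side it passes each point. The resulting polygonal path crosses every generic line minimally, so its Euclidean length is $\ell_z(a)$. This agrees with the description of Harder--Narasimhan factors in \cite{T,BDL3}.

The next lemma is the injectivity theorem of \cite{BDL1} in type $A$. We include a proof.

\begin{lemma}\label{lem:rigid}
A regular configuration $z$ is determined by the values of $\ell_z$ on closed arcs.
\end{lemma}
\begin{proof}
The minimum of $\ell_z(a)$ over closed arcs from $u$ to $v$ is $|z(u)-z(v)|$. Call the segment from $z(u)$ to $z(v)$ \emph{primitive} if it contains no third point of $z(\Delta)$. In that case its preimage is the only minimiser.

Suppose $\ell_z=\ell_{z'}$. Then the labelled sets $z(\Delta)$ and $z'(\Delta)$ are congruent, and corresponding primitive segments have isotopic preimages.

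The congruence can be taken to preserve orientation. This is clear if the points are collinear. Otherwise, choose a non-degenerate triangle with primitive sides. The preimages of its sides bound a disc in $\surf$, and the orientation of that disc determines the orientation of the triangle for both $z$ and $z'$.

So we may assume that $z$ and $z'$ agree on $\Delta$. Order the points by a generic height and join consecutive ones by segments, which are primitive. The homeomorphism $z^{-1}z'$ fixes $\Delta$ and fixes the preimage of this chain up to isotopy. The complement of the chain is a collar of $\partial\surf$, so $z^{-1}z'$ is isotopic to the identity.
\end{proof}

\subsection{Mixed structures}
A lamination is \emph{internal} for $z$ if it is supported in the clusters. It may contain the boundaries $\partial D_j$ that are curves. When $r=1$, we have $\ell_z=0$ and every lamination is internal.

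\begin{lemma}\label{lem:zero}
Let $z$ be a configuration with $r$ clusters.
\begin{numbers}
\item A lamination $\mu$ is internal if and only if $\ell_z(\mu)=0$.
\item If $r=2$, then $\ell_z=|p_1-p_2|\,\max\{i(\partial D_1,-),\,i(\partial D_2,-)\}$. Here $i(\partial D_j,-)=0$ if $D_j$ contains only one decoration.
\end{numbers}
\end{lemma}
\begin{proof}
An internal lamination misses every $\alpha_\rho(z)$. Conversely, if $\ell_z(\mu)=0$, then $\mu$ misses a parallel system, so it is internal by (L2).

For $2^\circ$, we have $\ell_z=|p_1-p_2|\,i(\alpha,-)$, where $\alpha$ is the open arc separating the two clusters. The complement of the clusters is a pair of pants. A curve in minimal position meets it in $x$ arcs from $\partial D_1$ to $\partial D_2$, and in $y_j$ arcs with both ends on $\partial D_j$. Since the curve is simple, $y_1y_2=0$. It crosses $\partial D_j$ exactly $x+2y_j$ times and $\alpha$ exactly $x+2y_1+2y_2$ times. This proves the formula on curves, and hence on $\ML$.
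\end{proof}

\begin{definition}
A \emph{mixed structure} is a pair $(z,\lambda)$, where $z$ is a configuration and $\lambda$ is internal for $z$. Its function is
\[
 \ell_{z,\lambda}=\ell_z+i(\lambda,-).
\]
It is \emph{non-zero} if $r\ge2$ or $\lambda\neq0$. It is \emph{reduced} unless $r=2$ and one cluster contains a single decoration.
\end{definition}

Suppose that $(z,\lambda)$ is not reduced, with larger cluster $D_1$. By Lemma~\ref{lem:zero}, its function is that of the lamination $|p_1-p_2|\,\partial D_1+\lambda$. This is the function of a reduced mixed structure with $r=1$.

\section{Main results}\label{sec:4}

\subsection{The sphere of hom functionals}
\begin{theorem}\label{thm:A}
Let $\D$ be of type \textup{(I)} or \textup{(II)}, of rank $n\geq2$, and let $\Sigma$ be the closure of the hom functionals in $\PP$.
\begin{numbers}
\item The map $\mu\mapsto i(\mu,-)$ induces a homeomorphism $\PML\to\Sigma$. Thus $\Sigma$ is a sphere of dimension $2n-3+2g$. It is contained in $\partial M$.
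\item If $n\ge3$, then $\Sigma$ is not open in $\partial M$. In particular $\Sigma\ne\partial M$, and $\partial M$ is not a manifold of dimension $2n-3$.
\item If $g\ge1$, then $\Mb$ has topological dimension at least $2n-1$.
\end{numbers}
\end{theorem}
\begin{proof}
$1^\circ$. The map $\PML\to\PP$ is continuous, and it is injective by Lemma~\ref{lem:dense} and (L1). Since $\PML$ is compact, it is an embedding with closed image. By \eqref{eq:hom} and Lemma~\ref{lem:dense}, the image is $\Sigma$. The dimension is $2\xi-1=2n-3+2g$ by \eqref{eq:xi}.

Let $a$ be a closed arc and $T=T_{c_a}$. By (L3),
\[
 \frac1k\sum_j i(T^k\gamma_j,-)\longrightarrow\Big(\sum_j i(\gamma_j,c_a)\Big)\,i(c_a,-).
\]
The left-hand sides are mass functions by \eqref{eq:aligned}, and the coefficient on the right is positive. So every hom functional lies in $\Mb$, and $\Sigma\subset\Mb$.

Suppose that $i(\mu,-)$ is a mass function for some $\mu\neq0$. Any two mass functions have bounded ratio, so $i(\mu,-)\ge\kappa\sum_ji(\gamma_j,-)$ on closed arcs for some $\kappa>0$. By Lemma~\ref{lem:dense} we may evaluate this at $\mu$. We get $0\ge\kappa\sum_ji(\gamma_j,\mu)>0$, a contradiction. Hence $\Sigma\subset\partial M$.

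$2^\circ$. Let $c=c_{s_1}$. For $u>0$, put
\[
 f_u=\sum_{j\ne1}i(\gamma_j,-)+u\,i(c,-).
\]
The twist $T_c$ fixes $\gamma_j$ for $j\ne1$, and $i(\gamma_1,c)=2$. By \eqref{eq:aligned} and (L3), $f_u$ is the limit as $k\to\infty$ of the mass functions
\[
 \sum_{j\ne1}i(\gamma_j,-)+\frac{u}{2k}\,i(T_c^k\gamma_1,-).
\]
Since $f_u(s_1)=0$, it is not a mass function. Thus $[f_u]\in\partial M$.

The arcs $\gamma_j$ with $j\neq1$ cut $\surf$ into once-decorated discs and one twice-decorated disc, which contains $s_1$. So by (L2), $f_u$ vanishes on $\ML$ only at the multiples of $c$.

Suppose that $f_u=i(\mu,-)$ on closed arcs, and hence on $\ML$. Then $f_u(\mu)=0$, so $\mu$ is a multiple of $c$. As $\xi\ge2$, there is a curve $c'\ne c$ disjoint from $c$. Then $f_u(c')=i(\mu,c')=0$, a contradiction. Therefore $[f_u]\notin\Sigma$.

As $u\to\infty$, the points $[f_u]$ converge to $[i(c,-)]\in\Sigma$. So $\Sigma$ is not open in $\partial M$. If $\partial M$ were a manifold of dimension $2n-3$, invariance of domain would force $g=0$ and would make $\Sigma$ open in $\partial M$.

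$3^\circ$. This follows from $1^\circ$.
\end{proof}

The smallest example is in type $A_3$. Send a spherical object to the total multiplicity of $S_2$ and $S_3$ in its cohomology. This function is the limit of $f_u$ as $u\to0$, and the same argument shows that it lies in $\partial M\setminus\Sigma$.

\subsection{Limits of masses}
For the rest of the paper, $\D$ is of type (II).

\begin{proposition}\label{prop:limit}
Let $z_k$ be regular configurations such that $\ell_{z_k}$ converges to $f$ on closed arcs. After translating the $z_k$ and passing to a subsequence, there is a mixed structure $(z,\lambda)$ such that
\begin{numbers}
\item $f=\ell_{z,\lambda}$;
\item $z_k(v)\to z(v)$ for every $v\in\Delta$;
\item $\alpha_\rho(z_k)=\alpha_\rho(z)$ for all $k$, whenever $w_\rho(z)>0$.
\end{numbers}
If $z$ is regular, then $\lambda=0$ and $z_k\to z$.
\end{proposition}
\begin{proof}
If $a$ joins $u$ to $v$, then $|z_k(u)-z_k(v)|\le\ell_{z_k}(a)$ by (P3). So after translating and passing to a subsequence, each $z_k(v)$ converges. Let $p_1,\dots,p_r$ be the distinct limit points. By (P1), $w_\rho(z_k)$ converges to the weight $w_\rho$ defined by the limit points.

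Each of the finitely many terms in \eqref{eq:sum} is non-negative, and so is bounded on each closed arc. We apply Lemma~\ref{lem:limit} to every term and pass to a common subsequence.
\begin{itemize}
\item If $w_\rho>0$, then $\alpha_\rho(z_k)$ is a constant arc $\alpha_\rho$.
\item If $w_\rho=0$, then the term converges to $i(\lambda_\rho,-)$ for some $\lambda_\rho\in\ML$. We take $\lambda_\rho=0$ if $w_\rho(z_k)$ vanishes along the subsequence.
\end{itemize}
By (P2) and Lemma~\ref{lem:limit}, the $\lambda_\rho$ have zero intersection with one another and with all the constant arcs. Let $\lambda$ be their sum. Then
\[
 f=\sum_{w_\rho>0}w_\rho\,i(\alpha_\rho,-)+i(\lambda,-).
\]

For each $\rho$ with $w_\rho>0$, choose a line $L_\rho$ that induces $\rho$ on the limit points. Choose $\varepsilon>0$ so that the closed $2\varepsilon$-discs about the $p_j$ are disjoint and miss these lines. Fix $k$ so large that every $z_k(v)$ is at distance less than $\varepsilon$ from its limit. Then $z_k^{-1}(L_\rho)=\alpha_\rho$.

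Let $z$ be $z_k$ followed by a map that collapses each closed $\varepsilon$-disc to its centre and is the identity outside the $2\varepsilon$-discs. This is a configuration with $w_\rho(z)=w_\rho$ and $\alpha_\rho(z)=\alpha_\rho$. We have $\ell_z(\lambda)=0$, so $\lambda$ is internal by Lemma~\ref{lem:zero}. This proves $1^\circ$--$3^\circ$.

Finally, suppose that $z$ is regular. Once-decorated discs carry no lamination, so $\lambda=0$. Let $z_k'$ be obtained from $z$ by moving each $z(v)$ to $z_k(v)$ within a small disc. For large $k$, the configurations $z_k$ and $z_k'$ agree on $\Delta$. By $3^\circ$, they also pull a fixed family of parallel lines back to the same parallel system. That system cuts $\surf$ into once-decorated discs, so $z_k$ and $z_k'$ are isotopic by the Alexander trick. Hence $z_k\to z$.
\end{proof}

\begin{proposition}\label{prop:realise}
The function of every mixed structure is a pointwise limit of mass functions.
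\end{proposition}
\begin{proof}
Let $(z,\lambda)$ be a mixed structure. By (L1) applied to each cluster, we may assume that $\lambda=\sum_ju_jc_j$ for disjoint internal curves $c_j$.

Choose a homeomorphism $z_1\colon\surf\to\overline\CC$ that agrees with $z$ outside the preimages of small discs about the points $z(v)$. For $0<\varepsilon<1$, obtain $z_\varepsilon$ by an isotopy in these discs that moves $z_1(v)$ to $z(v)+\varepsilon(z_1(v)-z(v))$.

The condition $w_\rho(z_\varepsilon)>0$ is semialgebraic in $\varepsilon$. So for small $\varepsilon$, the partitions that occur and their arcs $\alpha_\rho$ do not depend on $\varepsilon$. They are of two kinds.
\begin{itemize}
\item If $w_\rho(z)>0$, then $\alpha_\rho=\alpha_\rho(z)$, and this arc misses all the $c_j$.
\item Otherwise $w_\rho(z_\varepsilon)\to0$, by (P1).
\end{itemize}
In particular $\ell_{z_\varepsilon}(c_j)\to0$. These numbers are positive by Lemma~\ref{lem:zero}. Put
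\[
 k_j=\lfloor u_j/\ell_{z_\varepsilon}(c_j)\rfloor,\qquad T=\prod_jT_{c_j}^{k_j}.
\]
The configuration $z_\varepsilon\circ T^{-1}$ is regular, and its arcs are the $T\alpha_\rho$. Arcs of the first kind are fixed by $T$. We apply (L3) to arcs of the second kind, whose weights tend to zero. For each closed arc $a$, this gives
\[
 \ell_{z_\varepsilon\circ T^{-1}}(a)=\ell_z(a)+\sum_jk_j\,\ell_{z_\varepsilon}(c_j)\,i(c_j,a)+o(1).
\]
The right-hand side converges to $\ell_{z,\lambda}(a)$. The left-hand side is a mass by Proposition~\ref{prop:crofton}.
\end{proof}

\subsection{Uniqueness}
\begin{proposition}\label{prop:unique}
A reduced mixed structure is determined by its values on closed arcs.
\end{proposition}
\begin{proof}
Let $(z,\lambda)$ and $(z',\lambda')$ be reduced, with $r\geq r'$ clusters and the same function $f$ on closed arcs. By Lemma~\ref{lem:dense}, their functions agree on $\ML$. If $r=r'=1$, we are done by (L1). So let $r\ge2$.

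\emph{Step 1: the clusters.} Suppose $r'\ge2$. If a cluster $D$ of $z$ contains at least two decorations, then $\partial D$ is a curve and $f(\partial D)=0$. By Lemma~\ref{lem:zero}, $D$ lies in a cluster of $z'$ up to isotopy. By symmetry, $z$ and $z'$ have the same clusters.

Suppose instead that $r'=1$. Then $\ell_{z'}=0$ and $f(\lambda')=i(\lambda',\lambda')=0$, so $\lambda'$ is internal for $z$.

In both cases, $\lambda$ and $\lambda'$ are supported in the clusters $D_1,\dots,D_r$ of $z$, and both $\ell_z$ and $\ell_{z'}$ vanish on curves in these clusters.

\emph{Step 2: inside the clusters.} Evaluate $f$ on the curves of $D_j$. By (L1) for $D_j$, the laminations $\lambda$ and $\lambda'$ agree in $D_j$ up to a multiple of $\partial D_j$. This is automatic if $D_j$ has at most two decorations. Cancelling the common parts leaves
\begin{equation}\label{eq:outer}
 \ell_z+\sum_ju_j\,i(\partial D_j,-)=\ell_{z'}+\sum_ju_j'\,i(\partial D_j,-),
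\end{equation}
where the sums run over clusters with at least two decorations.

\emph{Step 3: outside the clusters.} Let $r\ge3$. The quotient disc has $r$ decorations, and its curves lift to curves of $\surf$ that miss the clusters. On these curves \eqref{eq:outer} reads $\ell_z=\ell_{z'}$, and the left side is positive. This excludes $r'=1$. Lemma~\ref{lem:rigid} for the quotient disc then gives $z=z'$. Finally $u_j=u_j'$ by (L1).

Let $r=2$. Both clusters contain at least two decorations, because $(z,\lambda)$ is reduced. There are curves whose intersection numbers with $(\partial D_1,\partial D_2)$ are $(2,0)$, $(0,2)$ and $(2,2)$. For the first two, enclose one cluster and one decoration of the other. For the third, enclose one decoration of each. Hence the functions $i(\partial D_1,-)$, $i(\partial D_2,-)$ and their maximum are linearly independent.

By Lemma~\ref{lem:zero} and \eqref{eq:outer}, it follows that $r'=2$, that the distances between the two points agree, and that $u_j=u_j'$. A configuration with two given clusters is determined by that distance, so $z=z'$.
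\end{proof}

\subsection{The compactification in type $A$}
\begin{theorem}\label{thm:B}
Let $\D$ be the 2-Calabi--Yau category of type $A_n$, with $n\geq2$.
\begin{numbers}
\item The map $(z,\lambda)\mapsto[\ell_{z,\lambda}]$ is a bijection from non-zero reduced mixed structures up to scale onto $\Mb$. Regular configurations correspond to $M$, and structures with one cluster correspond to $\Sigma$.
\item The mass map is a homeomorphism from $\Stab\D/\CC$ onto $M$, and $M$ is open in $\Mb$.
\end{numbers}
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:crofton}, \ref{prop:limit} and~\ref{prop:realise}, $\Mb$ consists of the classes of non-zero mixed structures. Each such class has a reduced representative, which is unique up to scale by Proposition~\ref{prop:unique}. Together with Theorem~\ref{thm:A}, this proves $1^\circ$.

The mass map is continuous, and it is injective by $1^\circ$. Suppose that $[\ell_{z_k}]\to[\ell_z]$, with all configurations regular. Rescale so that $\ell_{z_k}\to\ell_z$. Apply Proposition~\ref{prop:limit} to an arbitrary subsequence. The resulting mixed structure has function $\ell_z$. It is reduced, since otherwise $\ell_z$ would be the function of a lamination. By Proposition~\ref{prop:unique} it is $(z,0)$, so a further subsequence converges to $z$. Hence $z_k\to z$, and the mass map is a homeomorphism onto $M$.

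Finally, $M$ is locally compact and dense in the Hausdorff space $\Mb$, so it is open.
\end{proof}

\begin{remark}
For $n=2$, every reduced mixed structure is regular or has one cluster. Thus $\partial M=\Sigma$ is a circle, as in \cite{BDL1}. In general, fix $r\geq2$ clusters of a reduced structure, of which $e$ contain at least two decorations. The mixed structures with these clusters depend projectively on $2n-2-e$ real parameters. For $n\geq3$ and $e=1$, these families have as many parameters as $\Sigma$.
\end{remark}

\appendix
\section{A local model}\label{app}
We describe $\Mb$ near a collision of two points. Positive and negative twisting around the colliding pair give the same limits, so $M$ approaches the corresponding wall from both sides.

\begin{proposition}\label{prop:wall}
Let $n\ge3$. Let $z_0$ be a configuration with $n$ clusters, and let $c$ be the boundary of the cluster $D_1$ that contains two decorations. For every $u_0\ge0$, the point $x=[\ell_{z_0}+u_0\,i(c,-)]$ of $\partial M$ has a neighbourhood in $\Mb$ homeomorphic to $\RR^{2n-2}$.
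\end{proposition}
\begin{proof}
Let $v,v'$ be the decorations in $D_1$. Normalise configurations with the clusters of $z_0$ by $p_1=0$ and $p_2=1$. Let $U\cong\RR^{2n-4}$ be a small open ball of such configurations about $z_0$.

For $y\in U$, small $\varepsilon>0$ and $\varphi\in\RR$, place $v$ and $v'$ at $\pm\frac\varepsilon2e^{\sqrt{-1}\varphi}$ and keep the other points of $y$. This gives a continuous family of regular configurations $z(y,\varepsilon,\varphi)$, each agreeing with $y$ away from a neighbourhood of $D_1$. Adding $2\pi$ to $\varphi$ applies $T_c^{\pm1}$. Since $T_c$ has infinite order by (L3), distinct parameters give distinct configurations, even up to scale.

First let $\varphi\in[0,2\pi]$. By semialgebraicity, only finitely many arcs $\alpha_\rho$ occur in this part of the family. The partitions that separate $v$ from $v'$ have total weight $\varepsilon$, and their arcs meet $c$ twice. The other partitions have arcs disjoint from $c$, and they contribute $\ell_y+O(\varepsilon)$. Applying (L3) to powers of $T_c$, we obtain for each closed arc $a$
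\begin{equation}\label{eq:wall}
 \ell_{z(y,\varepsilon,\varphi)}(a)=\ell_y(a)+\frac{\varepsilon|\varphi|}{\pi}\,i(c,a)+O(\varepsilon),
\end{equation}
uniformly in $y\in U$ and $\varphi\in\RR$.

Put $u=\varepsilon\varphi/\pi$. Let $H$ be the strip $\{(\varepsilon,u):0\le\varepsilon<\varepsilon_0\}$ with $(0,u)$ glued to $(0,-u)$. This is a surface without boundary. By \eqref{eq:wall}, our family extends to a continuous map
\[
 F\colon U\times H\to\Mb,\qquad F(y,0,u)=[\ell_y+|u|\,i(c,-)].
\]
It is injective by Proposition~\ref{prop:unique}. Let $K$ be a compact neighbourhood of $(z_0,0,u_0)$. Then $F|_K$ is an embedding, so it remains to show that $F(K)$ is a neighbourhood of $x$.

Suppose not. Since $F(K)$ is closed and $M$ is dense, there are regular configurations $z_k$ with $[\ell_{z_k}]\notin F(K)$ and $[\ell_{z_k}]\to x$. Rescale and apply Proposition~\ref{prop:limit}. By Proposition~\ref{prop:unique}, the limiting configuration is $z_0$. After applying similarities, we may normalise $z_k$ so that the midpoint of $z_k(v)$ and $z_k(v')$ is $0$ and the second cluster is at $1$.

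Then $z_k$ agrees on $\Delta$ with some $z(y_k,\varepsilon_k,\varphi_k)$, where $y_k\to z_0$ and $\varepsilon_k\to0$. For large $k$, both configurations pull a fixed family of parallel lines back to the same parallel system for $z_0$. So they differ by a mapping class supported in $D_1$ that fixes $v$ and $v'$. Such a class is a power of $T_c$. Changing $\varphi_k$ by a multiple of $2\pi$, we get $z_k=z(y_k,\varepsilon_k,\varphi_k)$.

By \eqref{eq:wall}, $\varepsilon_k|\varphi_k|/\pi\to u_0$. Hence $[\ell_{z_k}]\in F(K)$ for large $k$, a contradiction.
\end{proof}

\end{document}
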